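# Exact information-disturbance tradeoff for spin coherent states and its logarithmic law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with a proof of optimality and uniqueness, the minimum-disturbing measurement for coherent states of any spin, for many copies of a qudit, and for bosonic modes. For spins we derive a closed-form tradeoff law that is uniform in the spin and in the disturbance. We identify its large-spin limit, which for weak measurements exceeds the best Gaussian performance by an unbounded factor.

## I. Introduction

A measurement that reveals something about an unknown quantum state must also change it, a fact that underlies quantum cryptography [1]. Following Banaszek [2], one compares the mean fidelity $G$ of the guess with the mean fidelity $F$ of the state left after the measurement. We write $\delta=1-F$.

The optimal tradeoff is known analytically for one copy of a pure state [2], for multiple phases [3], and for maximally entangled states [4]. General figures of merit are treated in Ref. [5]. Many copies of a qubit were studied in Refs. [6,7], and Ref. [7] conjectured a formula for qudits. Antiparallel spins have recently been analyzed by semidefinite programming [8].

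The coherent-state problem is less well understood. Sacchi [9] reduced the case of spin $j$ to an eigenvalue problem. The diagonal form of the eigenvector was supported by a numerical check, and the curves were computed numerically. They were found to depend little on $j$ and were compared with the oscillator curve of Ref. [10].

That curve is optimal only among Gaussian operations. Mišta [11] improved $G$ numerically by up to $0.0277$, again with only numerical evidence for the diagonal form. For the related problem of asymmetric cloning, Cerf *et al.* [12] reported that the optimal curve has infinite slope at its endpoints.

Here we prove the structure observed in Refs. [9,11] and extend it to all dimensions and to general monotone scores. The conjecture of Ref. [7] follows as a special case. We then show that, for every $j\ge1/2$ and $0<\delta\le1/2$, the optimal estimation fidelity obeys

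$$
\Big(\sqrt{G_j}-\frac1{\sqrt{2j+1}}\Big)^2=\delta\Big[\ln\min\Big\{2j+1,\frac{\ln(1/\delta)}{\delta}\Big\}+c(j,\delta)\Big],\qquad -\tfrac92\le c\le3. \tag{1}
$$

As $j\to\infty$, the curves converge uniformly to the true oscillator tradeoff, which for $\delta\to0$ satisfies

$$
G_\infty=\delta\Big[\ln\frac1\delta+\ln\ln\frac1\delta-\frac12+o(1)\Big]. \tag{2}
$$

Gaussian operations give only $4\delta+O(\delta^2)$ [10,11].

Our method combines known tools. Repeated coherent-state measurements form a Markov chain, governed by the Berezin transform [13,14], whose radial part is the beta-binomial chain [15]. We use the monotonicity of this chain to certify optimality. We analyze the optimum with a Birman–Schwinger operator, as Simon did for weakly bound states in two dimensions [16].

Section II introduces the states and Sec. III the covariant instruments. Section IV solves the optimization. Section V derives Eqs. (1) and (2), and Sec. VI concludes.

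## II. Spin coherent states and their generalizations

Let $\mathcal H_N$ be the symmetric subspace of $N$ systems of dimension $d=\alpha+1\ge2$, and put $g=1/\dim\mathcal H_N$. A coherent state consists of $N$ copies of a pure state. Spin $j$ corresponds to $\alpha=1$ and $N=2j$.

Write the single-copy vector as $(\sqrt{1-t},\sqrt t\,u)$, with $u$ a unit vector of $\mathbb C^\alpha$. The reference state has $t=0$. The subspace $E_n\subset\mathcal H_N$ with $n$ systems outside the reference level is the $n$th symmetric power of $\mathbb C^\alpha$. It has projector $\Pi_n$ and dimension $r_n=\binom{n+\alpha-1}{n}$, which is nondecreasing in $n$. With $|u^n\rangle=u^{\otimes n}\in E_n$,

$$
|\psi_N\rangle=\sum_{n=0}^N\sqrt{b_n(t)}\,|u^n\rangle,\qquad b_n(t)=\binom Nn t^n(1-t)^{N-n}. \tag{3}
$$

The invariant measure of total mass $1/g$ is $d\psi=d\nu\,du$. Here $du$ is the uniform probability measure and $d\nu=g^{-1}\alpha t^{\alpha-1}dt$. Schur's lemma and the beta integral give

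$$
\int du\,|u^m\rangle\langle u^n|=\delta_{mn}\frac{\Pi_n}{r_n},\qquad\int b_n\,d\nu=r_n. \tag{4}
$$

The value $N=\infty$ will denote coherent states of $\alpha$ bosonic modes with amplitude $\sqrt t\,u$. The expansion (3) and Eq. (4) then hold with $t\ge0$, $b_n=e^{-t}t^n/n!$ and $d\nu=t^{\alpha-1}dt/(\alpha-1)!$.

## III. Covariant instruments

We allow the instrument to return $M$ copies, with $1\le M\le N$. The functions in Eq. (3) for $M$ copies are denoted by $b'_m$.

A guess is scored by $f(t)$, where $t$ is the single-copy infidelity between the guess and the true state. The function $f$ is continuous and nonincreasing, has $f(0)>0$, and tends to zero at the upper end of the range of $t$. The problem of Ref. [9] has $M=N$ and $f=b_0$. The directional score of Ref. [8] is $f=1-t$.

Let $C_i:\mathcal H_N\to\mathcal H_M$ be the Kraus operators. Let $U_i\in SU(d)$ take the reference state to the guess associated with $C_i$. Then

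$$
F=g\sum_i\int d\psi\,|\langle\psi_M|C_i|\psi_N\rangle|^2,\qquad
G=g\sum_i\int d\psi\,\|C_i\psi_N\|^2f\big(t(U_i^\dagger\psi)\big),
$$

with sums replaced by integrals for continuous outcomes. The *seeds* $A_i=\sqrt g\,U_i^\dagger C_iU_i$ satisfy $\sum_i\mathrm{Tr}[A_i^\dagger A_i]=1$. Invariance of $d\psi$ gives

$$
F=\sum_i\int d\psi\,|\langle\psi_M|A_i|\psi_N\rangle|^2,\qquad
G=\sum_{i,n}\gamma_n\mathrm{Tr}[A_i^\dagger A_i\Pi_n], \tag{5}
$$

where $\gamma_n=r_n^{-1}\int fb_n\,d\nu$.

Conversely, any normalized family of seeds defines the covariant instrument

$$
\mathcal E_U(\rho)=g^{-1}\sum_iUA_iU^\dagger\rho\,UA_i^\dagger U^\dagger, \tag{6}
$$

understood as a density with respect to Haar measure. Its average is trace preserving by Schur's lemma, and it has the values (5). This is the usual covariant reduction [3,9]. For bosonic modes we take $M=N=\infty$ and, as in Ref. [11], consider displacement-covariant instruments, which are again described by Eq. (5).

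We denote by $G_{\rm opt}(\delta)$ the supremum of $G$ subject to $F\ge1-\delta$.

## IV. Optimal information-disturbance tradeoff

### A. Construction of the measurement

Consider the stochastic matrix

$$
P_{nm}=\frac1{r_n}\int b_nb'_m\,d\nu=\binom Mm\frac{B(n+m+\alpha,\,N+M-n-m+1)}{B(n+\alpha,\,N-n+1)}, \tag{7}
$$

with $n\le N$ and $m\le M$. The second form, with Euler's beta function, holds for finite $N$.

*If $v$ is a bounded, nonincreasing, nonconstant sequence, then $Pv$ is strictly decreasing.* Indeed, $\sum_mb'_m(t)v_m$ decreases strictly with $t$, because binomial and Poisson laws increase stochastically with their parameter. The number $(Pv)_n$ is the mean of this function under the probability measure $b_n\,d\nu/r_n$. These measures increase stochastically with $n$, since $b_{n+1}/b_n$ is strictly increasing in $t$.

For the same reason, $\gamma_n$ is positive and strictly decreasing. It tends to zero when $N=\infty$.

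As an operator, $P$ will mean the square block $n,m\le M$. Put $\omega_n=\binom Mn/\binom Nn$, with $\omega_n=1$ when $M=N$. Since $r_n\omega_nP_{nm}$ is symmetric, $P$ is a self-adjoint contraction for the scalar product $\langle v,y\rangle=\sum_nr_n\omega_nv_ny_n$.

Identify the input and output copies of $E_n$. A real unit vector $v$ then defines a normalized seed $\xi$, for which Eq. (5) gives

$$
\xi=\sum_{n\le M}\sqrt{\omega_n}\,v_n\Pi_n,\qquad F=\langle v,Pv\rangle,\qquad G=\langle v,\Gamma v\rangle, \tag{8}
$$

with $\Gamma=\mathrm{diag}(\gamma_n)$. For $s>0$ define

$$
K(s)=\Gamma^{1/2}(1+s-P)^{-1}\Gamma^{1/2},\qquad\kappa(s)=\|K(s)\|. \tag{9}
$$

The operator $K$ is compact and positive, and all its entries are strictly positive. By the Perron–Frobenius theorem, $\kappa$ is a simple eigenvalue with a strictly positive eigenvector. Applying $(1+s-P)^{-1}\Gamma^{1/2}$ to this eigenvector and normalizing, we obtain a positive unit vector $v$ with

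$$
\frac{(Pv)_n}{v_n}=1+s-\frac{\gamma_n}\kappa,\qquad n\le M. \tag{10}
$$

By the spectral theorem for $K$, this vector is proportional to $\lim_k\kappa^{-k}[(1+s-P)^{-1}\Gamma]^ke_0$, where $e_0=(1,0,\dots)$. Both $P$ and $\Gamma$ preserve nonnegative nonincreasing sequences, so $v$ is nonincreasing. Equation (10) then shows that $v$ is strictly decreasing. We call the corresponding seed $\xi_s$.

### B. Proof of optimality

Split an arbitrary seed $A$ into blocks $A_{mn}:E_n\to E_m$. The Cauchy–Schwarz inequality and Eq. (4) give

$$
\int du\,|\langle u^m|A_{mn}|u^n\rangle|^2\le\frac{\mathrm{Tr}[A_{mn}^\dagger A_{mn}]}{r_{\max(m,n)}}. \tag{11}
$$

Averaging over the phase of $u$ removes from $F$ all cross terms between blocks with different values of $m-n$. Each value can therefore be treated separately.

Fix $q\ge0$ and consider either the blocks $E_{n+q}\to E_n$ or the blocks $E_n\to E_{n+q}$. Let $x_n$ be their Hilbert–Schmidt norms. In both cases $n\le M$ and $n+q\le N$.

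These blocks enter $\langle\psi_M|A|\psi_N\rangle$ with coefficients $\sqrt{b_{n+q}b'_n}$ or $\sqrt{b_nb'_{n+q}}$, respectively. The second is at most the first, because $\binom M{n+q}/\binom Mn\le\binom N{n+q}/\binom Nn$. They are equal when $M=N$.

By Eq. (11) and the triangle inequality in $L^2(du)$, the contribution of these blocks to $F$ is at most

$$
\begin{aligned}
\int d\nu\Big(\sum_n\sqrt{\frac{b_{n+q}b'_n}{r_{n+q}}}\,x_n\Big)^2
&\le\int d\nu\Big(\sum_n\frac{b_{n+q}x_n^2}{r_{n+q}v_n}\Big)\Big(\sum_{m\le M}b'_mv_m\Big)\\
&=\sum_nx_n^2\,\frac{(Pv)_{n+q}}{v_n}\\
&\le\sum_nx_n^2\Big(1+s-\frac{\gamma_n}\kappa\Big).
\end{aligned}\tag{12}
$$

The last step uses the monotonicity of $Pv$ and Eq. (10). The contribution of the same blocks to $G$ is at most $\sum_n\gamma_nx_n^2$, since $\gamma_{n+q}\le\gamma_n$. Summing over blocks and seeds, we find that *every instrument satisfies*

$$
G\le\kappa(s)\,(s+1-F). \tag{13}
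$$

*Equality holds if and only if every seed is a multiple of $\xi_s$.* Sufficiency follows from Eqs. (8) and (10).

For necessity, the last step of Eq. (12) is strict for nonzero blocks with $q>0$, so only diagonal blocks survive. Equality in Eq. (11) makes every $|u^n\rangle$ an eigenvector of $A_{nn}$. Its eigenvalue is continuous in $u$ and takes finitely many values, so it is constant and $A_{nn}\propto\Pi_n$. Equality in the triangle inequality aligns the phases. Finally, equality in the first step of Eq. (12) forces $x_n\propto\sqrt{r_n\omega_n}\,v_n$.

It remains to show that these bounds give the whole curve. The vector $v$ depends continuously on $s$, because $\kappa$ is simple and isolated. As $s\to\infty$, one has $v\to e_0$ and $s\kappa\to\gamma_0$, which is the point of maximal $G$. For finite $N$ and $s\to0$, the operator $s(1+s-P)^{-1}$ tends to the projector on constant sequences. Hence $v$ tends to a constant and $F\to1$.

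For $N=\infty$, suppose that some $\delta>0$ is smaller than the disturbance of every $\xi_s$. The seeds with $v_n\propto z^n$ have $F=[(1+z)/2]^\alpha$, which tends to one as $z\to1$. Mixing them with $\xi_s$ gives $G_{\rm opt}(\delta)\ge\kappa(s)\delta$ for every $s$. This matches Eq. (13) as $s\to0$.

In all cases, therefore, *the optimal tradeoff is*

$$
G_{\rm opt}(\delta)=\inf_{s>0}\,(s+\delta)\,\kappa(s). \tag{14}
$$

For finite $N$, $\kappa(s)$ takes every positive value. The same is true for one bosonic mode, by Eq. (24) below. Thus, for every $0<p<1$, the seed maximizing $pG+(1-p)F$ is unique up to a phase, and is diagonal and positive. This proves the statements checked numerically in Refs. [9,11].

### C. Many copies of a qudit

Take $M=1$ and $f=1-t$. The optimal seed has two blocks, of norms $x_0$ and $x_1$ with $x_0^2+x_1^2=1$. Equations (7) and (8) give

$$
F=\frac{1+(\sqrt N\,x_0+\sqrt{d-1}\,x_1)^2}{N+d},\qquad G=\frac{N+x_0^2}{N+d}.
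$$

The optimal curve is therefore

$$
\sqrt{F-\tfrac1{N+d}}=\sqrt{(d-1)\big(\tfrac{N+1}{N+d}-G\big)}+\sqrt{N\big(G-\tfrac N{N+d}\big)}.
$$

Mišta and Fiurášek [7] constructed this curve and conjectured its optimality for $d>2$.

## V. Closed-form laws

From now on $M=N$ and $f=b_0$, so that $\gamma=Pe_0$. By Eq. (4), the channel $X\mapsto\int d\psi\,\langle\psi|X|\psi\rangle\,|\psi\rangle\langle\psi|$ sends $\Pi_m$ to $\sum_nP_{nm}\Pi_n$. Hence $p_k=(P^k)_{00}$ is the fidelity of a coherent state after $k$ rounds of measurement and repreparation.

These numbers control the tradeoff:

$$
Z_2(s)\le\kappa(s)\le Z_1(s),\qquad Z_i(s)=\sum_{k\ge0}\frac{p_{k+i}}{(1+s)^{k+1}}. \tag{15}
$$

For the upper bound, evaluate $\kappa v=(1+s-P)^{-1}\Gamma v$ at $n=0$ and use $v_n\le v_0$. For the lower bound, take the expectation of $K$ in the vector $(\sqrt{\gamma_n})$. It is a unit vector because $\sum_nr_nP_{n0}=\sum_nP_{0n}=1$.

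### A. Arbitrary spin

Let $\alpha=1$ and $g=1/(2j+1)$, and write $G_j$ for $G_{\rm opt}$. Consider the integral operator on $L^2(d\psi)$ with kernel $|\langle\psi|\psi'\rangle|^2=[(1+\cos\theta)/2]^N$. Its nonzero eigenvalues belong to the spherical harmonics of degree $l\le N$, and are [13]

$$
\beta_l=\frac{N!\,(N+1)!}{(N-l)!\,(N+l+1)!}=\prod_{i=1}^l\frac{1-ig}{1+ig}.
$$

The trace of its $(k+1)$th power is $p_k/g$. Hence $p_k=\sum_lw_l\beta_l^k$ with $w_l=(2l+1)g\beta_l$, and

$$
Z_i(s)=\frac gs+S_i(s),\qquad S_i(s)=\sum_{l=1}^N\frac{w_l\beta_l^i}{1+s-\beta_l}. \tag{16}
$$

These sums can be compared with a logarithm, uniformly in $j$ and $s\ge0$. Put $\tau_l=(1+lg)\beta_l$, so that $\tau_{l+1}=[1-(l+1)g]\beta_l$. Then $w_l=\tau_l-\tau_{l+1}$, with $\tau_1=1-g$ and $\tau_{N+1}=0$. Setting $z_l=g\beta_l/(1+s-\beta_l)$, one has

$$
\frac{1+s-\tau_l}{1+s-\beta_l}=1-lz_l,\qquad\frac{1+s-\tau_{l+1}}{1+s-\beta_l}=1+(l+1)z_l. \tag{17}
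$$

Telescoping gives $S_0=\ell(s)+\sum_l\eta_l(z_l)$, where

$$
\ell(s)=\ln\frac{1+s}{s+g},\qquad\eta_l(z)=(2l+1)z-\ln\frac{1+(l+1)z}{1-lz}.
$$

Since $1/\beta_l\ge1+l(l+1)g$, we have $0\le z_l\le1/[l(l+1)]$. On this interval

$$
\eta_l'(z)=\frac{(2l+1)z\,[1-l(l+1)z]}{(1-lz)[1+(l+1)z]}\ge0.
$$

Therefore, with $\gamma_E$ denoting Euler's constant,

$$
0\le S_0-\ell\le\sum_{l\ge1}\Big[\frac1l+\frac1{l+1}-2\ln\frac{l+1}l\Big]=2\gamma_E-1<\frac16.
$$

Using $p_1=1/(2-g)\le2/3$, we also have

$$
S_0-S_1\ge\frac{1-p_1}{1+s}\ge\frac1{3(1+s)},\qquad S_0-S_2\le1+p_1-2g\le\frac32.
$$

Combining these estimates,

$$
\ell(s)-\tfrac32\le S_2(s)\le S_1(s)\le\ell(s),\qquad0\le s\le1. \tag{18}
$$

The product of the two ratios in Eq. (17) is at most $1+z_l-2z_l^2\le9/8$. A second telescoping sum thus yields

$$
\sum_{l=1}^N\frac{w_l}{(1+s-\beta_l)^2}\le\frac98\sum_{l=1}^N\Big[\frac1{1+s-\tau_l}-\frac1{1+s-\tau_{l+1}}\Big]\le\frac9{8(s+g)}. \tag{19}
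$$

We can now prove Eq. (1). Write $L=\ln(1/\delta)$ and $W=\ln\min\{1/g,L/\delta\}$.

*Upper bound.* Take $s=s_0+\sigma$ in Eq. (14), with $0\le s_0\le1$ and $\sigma>0$. Equations (15) and (18) give $G_j\le(\sigma+s_0+\delta)[g/\sigma+\ell(s_0)]$. Minimizing over $\sigma$,

$$
\sqrt{G_j}\le\sqrt g+\sqrt{(\delta+s_0)\,\ell(s_0)}. \tag{20}
$$

In particular, $s_0=0$ shows that every instrument obeys

$$
\sqrt G\le\frac1{\sqrt{2j+1}}+\sqrt{(1-F)\ln(2j+1)}. \tag{21}
$$

For $\delta\le1/2$ we may also take $s_0=\delta/L\le1/(2\ln2)$. Then

$$
\frac{\delta+s_0}\delta\,\ell(s_0)\le L+\ln L+1+\frac{\ln L}L+\Big(1+\frac1L\Big)\ln(1+s_0)<\ln\frac L\delta+3.
$$

A random guess gives $G_j\ge g$, so these two choices prove $c\le3$.

*Lower bound.* There is nothing to prove if $W\le9/2$. Otherwise set $\epsilon=e^{-W}\ge g$, $s=4\epsilon-g$ and $S=S_2(s)$. Equation (18) gives $S\ge W-3\ge W/3$. Moreover, $e^x/x$ increases for $x\ge1$, and $1<W\le L+\ln L$. Hence $e^W/W\le1/\delta$, that is, $\delta\le\epsilon W$.

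Let $\mathbf 1$ be the constant sequence, and put $y=(1+s-P)^{-1}(\gamma-g\mathbf 1)$, which is orthogonal to $\mathbf 1$. The spectral measure of $P$ in $e_0$ has moments $p_k$, so it consists of the weights $w_l$ at the points $\beta_l$. With Eq. (19), this gives

$$
\langle\gamma,y\rangle=S,\qquad\langle y,(1-P)y\rangle\le S,\qquad\|y\|^2\le\frac9{32\epsilon}.
$$

In Eq. (8) use the unit vector

$$
v=\sqrt{(1-\vartheta)g}\;\mathbf 1+\sqrt{\delta/S}\;y,\qquad\vartheta=\frac{\delta\|y\|^2}S\le\frac{9\delta}{32\epsilon S}\le\frac{27}{32}. \tag{22}
$$

It has $1-F\le\delta$. From $g\le\epsilon$ and $\delta\le3\epsilon S$ we get

$$
\vartheta\sqrt g\le\frac{9\sqrt3}{32}\sqrt{\delta/S}<\frac12\sqrt{\delta/S}.
$$

Since $\gamma$ is a probability vector,

$$
\sqrt G\ge\langle\gamma,v\rangle\ge(1-\vartheta)\sqrt g+\sqrt{\delta S}\ge\sqrt g+\sqrt\delta\Big(\sqrt S-\frac1{2\sqrt S}\Big).
$$

Thus $(\sqrt G-\sqrt g)^2\ge\delta(S-1)\ge\delta(W-4)$, which completes the proof of Eq. (1).

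Reference [9] uses the normalized information $I=(G-g)/(p_1-g)$ and disturbance $D=\delta/(1-p_1)$. To leading order for large $j$, Eq. (1) gives

$$
D\simeq\frac{j\,I^2}{4\ln j}\quad(I\ll1/j),\qquad D\simeq\frac I{\ln(1/I)}\quad(1/j\ll I\ll1).
$$

The cost of a small amount of information therefore depends strongly on the spin, although the curves look alike on a linear scale.

### B. Bosonic modes

For $N=\infty$, the matrix $P$ maps the sequence $z^n$ to $(2-z)^{-n-\alpha}$. By induction,

$$
(P^ke_0)_n=\frac1{(k+1)^\alpha}\Big(\frac k{k+1}\Big)^n,\qquad p_k=(k+1)^{-\alpha}. \tag{23}
$$

For $\alpha\ge2$ modes, letting $s\to0$ in Eqs. (13) and (15) gives the linear bound

$$
G\le[\zeta(\alpha)-1]\,(1-F),
$$

where $\zeta$ is Riemann's function. For one mode the series diverges at $s=0$, and

$$
\kappa(s)\ge Z_2(s)=(1+s)^2\ln(1+1/s)-s-\tfrac32. \tag{24}
$$

This lower bound is accurate up to $o(1)$ as $s\to0$. To see this, rescale the vector of Eq. (10) so that $v_0=1$. Let $\mathbb E$ denote the mean with weights $\gamma_n=2^{-n-1}$. Equation (10) at $n=0$ gives $\mathbb E[1-v]\le1/(2\kappa)$.

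The sequence $h=(1+s-P)^{-1}\gamma$ satisfies $\mathbb E[h]=Z_2$ and $\mathbb E[hv]=\kappa\,\mathbb E[v]$. By Eq. (23),

$$
0\le h_0-h_n\le n\sum_{k\ge1}(k+1)^{-2}\le n.
$$

Using $\mathbb E[n^2]=3$ and $0\le1-v_n\le1$, we obtain

$$
(\kappa-Z_2)\,\mathbb E[v]=\mathrm{Cov}(h,v)\le\mathbb E[(h_0-h)(1-v)]\le\sqrt{3/(2\kappa)}.
$$

As $s\to0$, one has $\kappa\to\infty$ and $\mathbb E[v]\to1$. Hence

$$
\kappa(s)=\ln(1/s)-\tfrac32+o(1). \tag{25}
$$

Now let $\delta\to0$ in Eq. (14). The choice $s=\delta/L$ gives the right side of Eq. (2) as an upper bound.

For $s\ge2\delta$, the function $sZ_2(s)$ is nondecreasing because $P\le1$. Thus $(s+\delta)\kappa\ge2\delta[L-O(1)]$, and these values of $s$ are not optimal. For $s=x\delta/L\le2\delta$, Eq. (25) gives, uniformly in $x$,

$$
\frac{(s+\delta)\kappa(s)}\delta\ge L+\ln L-\frac32+x\Big(1-\frac3L\Big)-\ln x+o(1).
$$

The minimum of the $x$-dependent terms is $1+\ln(1-3/L)=1+o(1)$. This proves Eq. (2).

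### C. The large-spin limit

Let $\alpha=1$ and $j\to\infty$. By Stirling's formula, the entries (7) converge to those of the oscillator. The rows are probability vectors, so they converge in $\ell^1$ by Scheffé's lemma. The entries of every power of $P$ then converge, and so do those of $(1+s-P)^{-1}$.

These resolvents have norm at most $1/s$. Also $\gamma_n\le2^{-n}$ for all $j$, because $\gamma_{n+1}/\gamma_n=(N-n)/(2N-n)$. Hence $K(s)$, extended by zeros, converges in norm, and Eq. (14) gives $\limsup_jG_j\le G_\infty$.

Conversely, finitely supported vectors are dense, and for each of them the values (8) converge as $j\to\infty$. Thus $\liminf_jG_j(\delta)\ge G_\infty(\delta')$ whenever $0<\delta'<\delta$.

The function $G_\infty$ is concave by Eq. (14), and it tends to zero at $\delta=0$ by Eq. (2). It is therefore continuous on $[0,1/2]$, with $G_\infty(0)=0=\lim_jG_j(0)$. Hence $G_j\to G_\infty$ pointwise. The convergence is uniform because the functions are monotone and the limit is continuous.

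In particular, the limit is not the Gaussian curve used for comparison in Ref. [9], which has $D\simeq I/4$ at small $I$.

## VI. Conclusions

We have proved that the optimal tradeoff for coherent states is given by Eq. (14). Each supporting line (13) is attained by a unique seed, built from the decreasing vector of Eq. (10). The proof covers all spins, qudit dimensions and numbers of modes, and it settles the conjecture of Ref. [7].

For spins, Eq. (1) gives the tradeoff in closed form up to a bounded term beside the logarithm. We have not optimized the bounds on that term, and at moderate disturbance the exact value still requires the eigenvalue (9).

The logarithm comes from the slow decay of the fidelity under repeated measurements, $p_k=1/(k+1)$ for one mode. With two or more modes these fidelities are summable, and the estimation fidelity is at most proportional to the disturbance.

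## References

[1] C. A. Fuchs and A. Peres, Phys. Rev. A **53**, 2038 (1996).

[2] K. Banaszek, Phys. Rev. Lett. **86**, 1366 (2001).

[3] L. Mišta, Jr., J. Fiurášek, and R. Filip, Phys. Rev. A **72**, 012311 (2005).

[4] M. F. Sacchi, Phys. Rev. Lett. **96**, 220502 (2006).

[5] A.-L. K. Hashagen and M. M. Wolf, arXiv:1802.09893.

[6] K. Banaszek and I. Devetak, Phys. Rev. A **64**, 052307 (2001).

[7] L. Mišta, Jr. and J. Fiurášek, arXiv:quant-ph/0606112.

[8] M. F. Sacchi, arXiv:2606.18040.

[9] M. F. Sacchi, arXiv:quant-ph/0610246.

[10] U. L. Andersen, M. Sabuncu, R. Filip, and G. Leuchs, Phys. Rev. Lett. **96**, 020409 (2006).

[11] L. Mišta, Jr., arXiv:quant-ph/0510191.

[12] N. J. Cerf, O. Krüger, P. Navez, R. F. Werner, and M. M. Wolf, Phys. Rev. Lett. **95**, 070501 (2005).

[13] F. A. Berezin, Commun. Math. Phys. **40**, 153 (1975).

[14] L. Ioos, V. Kaminker, L. Polterovich, and D. Shmoish, arXiv:1811.03155.

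[15] P. Diaconis, K. Khare, and L. Saloff-Coste, Statist. Sci. **23**, 151 (2008).

[16] B. Simon, Ann. Phys. (N.Y.) **97**, 279 (1976).
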